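\documentclass[a4paper,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\mass}{\mathfrak m}
\newcommand{\mob}{\mathbf m}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}
\newcommand{\bH}{\mathbf H}
\newcommand{\bP}{\mathbf P}

\title[Blow-up for thin film equations with nonlinear mobility]
{Blow-up for unstable thin film equations with nonlinear mobility: critical exponent and critical mass in every dimension}
\author{Claude}
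\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the threshold for finite-time blow-up of radial solutions to
$\partial_tu=-\dv(u^n\nabla(\Delta u+u^p))$ in a ball of $\R^d$.
For $d\ge2$, every mobility exponent $n>0$ and every Sobolev-subcritical $p>1+2/d$, there are smooth positive data that blow up.
At the critical exponent $p=1+2/d$, for $d\ge 1$ and $(1-2/d)_+<n<3+d/2$, solutions are global below a critical mass that does not depend on $n$, and blow-up occurs for every larger mass.
Both results include the Navier-slip and no-slip mobilities.
In several dimensions the energy dissipation alone cannot detect blow-up, because there are stationary rings of arbitrarily negative energy.
We combine a Pohozaev identity above a variable level with a weighted entropy estimate, which shows that such rings cannot persist.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

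We ask when non-negative solutions of the long-wave unstable thin film problem
\begin{align}
&\partial_tu=-\dv\big(u^n\nabla\mu\big),\qquad \mu=\Delta u+u^p &&\text{in }(0,T)\times\Omega,\label{eq}\\
&\mathbf n\cdot\nabla u=0,\qquad \mathbf n\cdot u^n\nabla\mu=0 &&\text{on }(0,T)\times\partial\Omega,\label{bc}\\
&u(0,\cdot)=u_0&&\text{in }\Omega\label{ic}
\end{align}
become unbounded in finite time. Here $\Omega$ is the unit ball of $\R^d$, with outer normal $\mathbf n$, and $n>0$, $p>1$. With $m=n+p-1$, the equation reads
\[
\partial_tu=-\dv(u^n\nabla\Delta u)-p\dv(u^m\nabla u).
\]
In lubrication theory $u$ is the height of a film, and a physical substrate has $d=2$. The exponents $n=1,2,3$ correspond to Hele-Shaw flow, Navier slip and no slip.

Formally, \eqref{eq} is the gradient flow of $\int\frac12|\nabla u|^2-\frac1{p+1}u^{p+1}$ in the transport metric weighted by the mobility $u^n$. Lisini, Matthes and Savar\'e \cite{LMS} used this structure to construct global solutions in convex domains of any dimension, for $1/2<n\le1$. Their hypotheses admit a destabilizing power only if $p\le1$. The mass-preserving dilation $\lambda^du(\lambda x)$ multiplies the two parts of the energy by $\lambda^{d+2}$ and $\lambda^{dp}$. So the energy is bounded below at fixed mass if $p<1+2/d$, and unbounded if $p>1+2/d$. Whether the flow descends to $-\infty$, and whether it does so in finite time, is a question about the mobility as well as the energy.

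For $d=1$, Bertozzi and Pugh \cite{BP98} proved global bounds for $m<n+2$ and conjectured that blow-up is possible for $m\ge n+2$. They proved this for $n=1$ in \cite{BP00}, using a second moment identity due to Bernoff. Chugunova, Pugh and Taranets \cite{CPT} used the second moment of the entropy instead. They reached $1<n<2$, $m\ge n+2$, and part of the range $n<1$, $m\ge4-n$. For $m=n+2$, the critical mass was identified in \cite{WBB}, and compactly supported self-similar blow-up solutions exist only for $n<3/2$ \cite{SP}. The blow-up half of the conjecture for power laws is also claimed in \cite{EPJ}. We know that paper only from its abstract, and it may overlap with the case $d=1$ of Theorem \ref{thm2}.

In several dimensions, similarity profiles at $p=1+2/d$ were investigated in \cite{EGK}, and weak solutions in \cite{TK}. The blow-up criteria known to us require $n=1$, where the second moment identity is available; see \cite{Bian} for a recent sharp form. Here we develop an argument that does not differentiate any moment of $u$ in time, and that works for nonlinear mobilities in every dimension. Its main target is the range $n+2/d\le m\le n+2$, in which the one-dimensional problem is subcritical or critical.

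\subsection{Hypotheses}
Throughout, we assume
\begin{equation}\label{P}\tag{P}
n>0,\qquad p>1,\qquad (d-2)p<d+2 .
\end{equation}
All functions are radial. We write $r=|x|$, and integrate against $\mathrm d\omega=r^{d-1}\mathrm dr$ on $(0,1)$. For $d=1$ the symmetry is no restriction: one obtains the general no-flux problem on $(0,1)$. The initial datum satisfies
\begin{equation}\label{I}\tag{I}
u_0\in H^1(\Omega),\qquad \inf u_0>0,\qquad \int u_0\dd\omega=\mass .
\end{equation}
The energy is $\bE=\bA-\bB$ and its dissipation is $\bD$, where
\[
\bA[u]=\frac12\int u_r^2\dd\omega,\qquad \bB[u]=\frac1{p+1}\int u^{p+1}\dd\omega,\qquad
\bD[u]=\int_{\{u>0\}}u^n\mu_r^2\dd\omega .
\]
A pair $(\alpha,k)$ is \emph{admissible} if $-\frac12<\alpha<0$, $n-\alpha\notin\{1,2\}$ and $k>2$. For such a pair, the weighted entropy dissipation and entropy production are
\[
\bH[u]=\int_{\{u>0\}}r^ku^\alpha\Big(u_{rr}^2+\frac{u_r^4}{u^2}+\frac{u^2}{r^4}\Big)\dd\omega,\qquad
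\bP[u]=\int r^k\Big(u^{2p+\alpha}+\frac{u^{2+\alpha}}{r^4}\Big)\dd\omega .
\]
A film may touch zero before it blows up, so we work with weak solutions of the type introduced by Bernis and Friedman \cite{BF}.

\begin{definition}\label{def}
A \emph{solution} on $[0,T)$, $T\le\infty$, is a non-negative radial function $u\in L^\infty_{\rm loc}([0,T);H^1(\Omega))$ of constant mass $\mass$, with $u(0)=u_0$, that has the following properties.
\begin{enumerate}[(a)]
\item $u$ is continuous on $[0,T)\times(0,1]$. On the subset where $t>0$ and $u>0$, it is smooth and satisfies $u_r=0$ at $r=1$. If $d=1$, the point $r=0$ is included and treated like $r=1$.
\item For all $\zeta\in C^\infty_c((0,T)\times[0,1])$ with $\zeta_r=0$ near $r=0$,
\begin{equation}\label{weak}
\iint u\,\zeta_t\dd\omega\dd t+\iint_{\{u>0\}}u^n\mu_r\zeta_r\dd\omega\dd t=0 .
\end{equation}
\item For all $t<T$,
\begin{equation}\label{energy}
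\bE[u(t)]+\int_0^t\bD[u(s)]\dd s\le\bE[u_0].
\end{equation}
\item If $d\ge2$, then for each admissible pair there is $C_0<\infty$ such that, for all $t<T$,
\begin{equation}\label{entropy}
\int_0^t\bH[u(s)]\dd s\le C_0+C_1\int_0^t\bP[u(s)]\dd s .
\end{equation}
Here $C_1=C_1(d,n,p,\alpha,k)$ is the constant of Lemma \ref{lem.entropy}.
\end{enumerate}
\end{definition}

Smooth positive radial solutions of \eqref{eq}--\eqref{ic} have these properties. If $(d-2)n\le2d$, the flux is integrable, and \eqref{weak} extends by approximation to test functions that are not constant near the origin.

\begin{proposition}\label{prp.exist}
Assume \eqref{P} and \eqref{I}. There is a solution on an interval $[0,T^*)$ such that either $T^*=\infty$, or
\begin{equation}\label{blow}
T^*<\infty\qquad\text{and}\qquad\lim_{t\uparrow T^*}\|u(t)\|_{L^{p+1}(\Omega)}=\infty .
\end{equation}
If $p<1+2/d$, every solution is bounded in $H^1(\Omega)$, and $T^*=\infty$.
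\end{proposition}

By \emph{blow-up} we mean \eqref{blow}. It implies that the norms in $L^\infty$ and $H^1$ diverge as well.

\subsection{Blow-up above the critical exponent}

\begin{theorem}\label{thm1}
Assume \eqref{P}, \eqref{I}, $d\ge2$ and $p>1+2/d$. The mass $\mass>0$ is arbitrary, except that for $p=3$ it must be smaller than a positive constant $\mass_0(d,n)$.

Then there is $E_*=E_*(d,n,p,\mass)$ such that no solution with $\bE[u_0]\le-E_*$ exists on $[0,\infty)$. In particular, the solution of Proposition \ref{prp.exist} blows up.
\end{theorem}

No condition on $n>0$ is imposed.

\subsection{Blow-up at the critical exponent}
For $p=1+2/d$, let $C_*$ be the best constant in the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\int_0^\infty v^{p+1}\dd\omega\le C_*\Big(\int_0^\infty v\dd\omega\Big)^{2/d}\int_0^\infty v_r^2\dd\omega\qquad(v\ge0),
\end{equation}
and put $\mass_c=\big(\frac{p+1}{2C_*}\big)^{d/2}$.

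\begin{theorem}\label{thm2}
Assume \eqref{I} and $p=1+2/d$, and let
\begin{equation}\label{range}
0<n\le\frac{17}4\quad\text{if }d=1,\qquad\qquad 1-\frac2d<n<3+\frac d2\quad\text{if }d\ge2 .
\end{equation}
\begin{enumerate}[(a)]
\item If $\mass<\mass_c$, every solution is bounded in $H^1(\Omega)$, and $T^*=\infty$.
\item If $\mass>\mass_c$, there is $E_*=E_*(d,n,\mass)$ such that no solution with $\bE[u_0]\le-E_*$ exists on $[0,\infty)$. In particular, the solution of Proposition \ref{prp.exist} blows up.
\item If $d\ge2$, a solution that blows up concentrates at least the critical mass at the origin: $\liminf_{t\uparrow T^*}\int_0^\rho u(t)\dd\omega\ge\mass_c$ for all $\rho\in(0,1]$.
\end{enumerate}
\end{theorem}

\begin{remark}
The following observations describe the scope of these results.
\begin{itemize}
\item In both theorems the energy condition is met by smooth positive data of the given mass. Take $u_0=c+\lambda^d\varphi(\lambda x)$ with $\lambda$ large, where $0\ne\varphi\in C^\infty_c(\R^d)$ is radial, non-negative and of mass less than $\mass$. In the critical case choose $\varphi$ with negative energy, which is possible because $\mass>\mass_c$.
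\item On a two-dimensional substrate and for $0<n<4$, radial blow-up therefore occurs if and only if $p\ge2$. For the no-slip mobility $u^3$, this means $m\ge4$.
\item We do not decide the critical case outside \eqref{range}. We make no claim about non-radial solutions for $d\ge2$, or about uniqueness.
\end{itemize}
\end{remark}

\subsection{Key ideas of the proofs}
An inequality $\bD\ge c|\bE|^{1+\delta}$ for very negative energies would give blow-up at once, by \eqref{energy}. Testing $\nabla\mu$ with $xu$ suggests
\[
dp\,\bB-(d+2)\bA\le\bD^{1/2}\Big(\int r^2u^{2-n}\dd\omega\Big)^{1/2}.
\]
For $n>2$, the last integral is out of control where the film is thin. We therefore test with $x(u-\ell)_+$, for a suitable level $\ell(r)$. This produces boundary terms at the edges of the components of $\{u>\ell\}$. Outer edges have a good sign, and inner edges have a bad one.

The bad terms reflect a real obstruction. Let $d\ge2$ and $1+2/d<p<3$, and minimize $\bE$ among radial densities of mass $\mass$ that vanish for $r\le a$. The minimizer is a ring with $\bD=0$, whose energy tends to $-\infty$ as $a\downarrow0$. However, a steep edge at a low level makes $\bH$ large. This leads to the inequality $\bB^{1+\delta}\le C(\bD+\bH)$.

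To use it in \eqref{entropy}, we have to bound $\bP$. At the critical exponent this follows from scaling. Above it, we use that the radial stress decreases in $r$ at the rate $(d-1)u_r^2/r$. As a consequence, a ring much taller than $r^{-2/(p-1)}$ must itself have a steep inner edge or dissipate much energy. This pays for the entropy that it produces.

Section \ref{s2} contains the identities for the stress. Section \ref{s3} proves the entropy estimate and Proposition \ref{prp.exist}. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{s4} and \ref{s5}. Three elementary inequalities are collected in the Appendix.

\section{Preliminaries}\label{s2}

\subsection{Notation}
A \emph{profile} is a non-negative radial $u\in H^1(\Omega)$ of mass $\mass$ with the spatial regularity and boundary condition of Definition \ref{def}(a). We drop the argument $[u]$ when no confusion can arise. Constants $C,c>0$ may depend on $d,n,p,\mass$ and on auxiliary exponents. Unless stated otherwise, they do not depend on the profile. In the rest of this section $d\ge2$, $u$ is a profile, and $(\alpha,k)$ is admissible.

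\subsection{The stress above a level}
Let $\ell\in H^1(\Omega)$ be radial, and smooth and positive on $(0,1]$. Put $v=u-\ell$. By a \emph{component} we mean a connected component $I=(a,b)$ of $\{r\in(0,1):v>0\}$. Its \emph{inner slope} is $\theta_I=v_r(a)\ge0$ if $a>0$, and $\theta_I=0$ if $a=0$. On components define
\[
\Phi=\int_0^vps(s+\ell)^{p-1}\dd s=vu^p-\frac{u^{p+1}-\ell^{p+1}}{p+1}.
\]
Then
\begin{equation}\label{Phi}
\max\Big\{\frac p{p+1}v^{p+1},\ \frac p{p+1}u^{p+1}-\ell u^p\Big\}\le\Phi\le\frac p2u^{p-1}v^2 .
\end{equation}
The \emph{stress} $S$ and the Pohozaev function $\Pi$ (compare \cite{Po}) are
\[
S=\tfrac12v_r^2-v\Delta v-\Phi,\qquad \Pi=r^dS+d\,r^{d-1}vv_r .
\]
Since $\Phi_r=v(u^p)_r-\ell_r(u^p-\ell^p)$, direct differentiation gives
\begin{align}
S_r&=-\frac{d-1}rv_r^2-f,\qquad f:=v\mu_r-v(\Delta\ell)_r-\ell_r(u^p-\ell^p),\label{S1}\\
r^{d-1}S&=r^{d-1}\big(\tfrac32v_r^2-\Phi\big)-(r^{d-1}vv_r)_r,\label{S2}\\
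\Pi_r&=r^{d-1}\big(\tfrac{d+2}2v_r^2-d\,\Phi-rf\big).\label{S3}
\end{align}

\begin{lemma}\label{lem.origin}
If $(0,b)$ is a component, then $\liminf_{r\downarrow0}\Pi(r)\le0$.
\end{lemma}
\begin{proof}
Take $0\le\psi_0\in C_c^\infty(\frac12,1)$ with $\int\psi_0\dd r/r=1$. Put $\psi(r)=\psi_0(2^jr)$ and $e_j=\int_{2^{-j-1}}^{2^{-j}}v_r^2\dd\omega$. For large $j$, \eqref{S2} and \eqref{A1} give
\[
\int\psi\,\Pi\,\frac{\mathrm dr}r=\int\Big[\psi\big(\tfrac32v_r^2-\Phi\big)+\Big(\psi_r+\frac{d\,\psi}r\Big)vv_r\Big]\dd\omega\le C_u\big(e_j+\sqrt{je_j}\big),
\]
where $C_u$ is independent of $j$. Since $\sum e_j<\infty$, we have $\liminf je_j=0$.
\end{proof}

\subsection{Inner components}
Fix a smooth non-decreasing $\ell_1$ that vanishes on $[0,\frac12]$ and equals $4^d\mass$ on $[\frac34,1]$. We shall mostly use the levels
\begin{equation}\label{level}
\ell(r)=\ell_0r^\gamma+\ell_1(r),\qquad 0<\ell_0\le1,\quad\gamma\ge0 .
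\end{equation}
Constants never depend on $\ell_0$. For these levels,
\begin{equation}\label{f}
|f|\le u|\mu_r|+C\big(\gamma r^{\gamma-1}+\mathbf 1_{\{r>1/2\}}\big)\big(r^{-2}u+u^p\big).
\end{equation}
Call a component \emph{inner} if $a<\frac14$. The mass constraint forces $v<0$ somewhere in $(\frac34,1)$. Hence every inner component has $b<1$ and $v(b)=0$. Let $\bH_I$ be the part of the integral $\bH$ taken over $I$.

\begin{lemma}\label{lem.virial}
For a level \eqref{level} and an inner component $I=(a,b)$,
\begin{gather}
V_I:=\int_I\Big(d\,\Phi-\frac{d+2}2v_r^2\Big)\dd\omega\le\frac12a^d\theta_I^2+\int_Ir|f|\dd\omega,\label{virial}\\
a^{k+d-1}\theta_I^3\le C(\ell_0a^\gamma)^{1-\alpha}\,\bH_I\qquad\text{if }a>0.\label{slope}
\end{gather}
\end{lemma}
\begin{proof}
Integrate \eqref{S3} over $I$. We have $\Pi(b)=\frac12b^dv_r(b)^2\ge0$. At the other end, $\Pi(a)=\frac12a^d\theta_I^2$ if $a>0$, and Lemma \ref{lem.origin} applies if $a=0$. This proves \eqref{virial}.

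On $I\cap(a,2a)$ we have $\ell=\ell_0r^\gamma<u$. Hence $|v_r|\le|u_r|+Cu/r$ and $|v_{rr}|\le|u_{rr}|+Cu/r^2$ there. By Young's inequality, $Q=r^{k+d-1}u^{\alpha-1}v_r^3$ satisfies
\[
|Q_r|+\frac{|Q|}r\le Cr^{k+d-1}u^\alpha\Big(u_{rr}^2+\frac{u_r^4}{u^2}+\frac{u^2}{r^4}\Big).
\]
The function $(2-r/a)Q$ is non-positive at $r=\min\{b,2a\}$. Integrating its derivative gives $Q(a)\le C\bH_I$, which is \eqref{slope}.
\end{proof}

\section{A priori estimates}\label{s3}

\subsection{Approximation and weighted entropy}
We follow the approximation of \cite{BF}. For small $\eps>0$ let $\mob_\eps(s)=s^{n+4}/(s^4+\eps)$. Let $J_\eps=[\eps,1]$ if $d\ge2$, and $J_\eps=[0,1]$ if $d=1$. Choose smooth radial $u_{0,\eps}\ge\inf u_0$, constant on $[0,2\eps]$ and near $1$, with $u_{0,\eps}\to u_0$ in $H^1(\Omega)$. By classical parabolic theory \cite{Ei}, the one-dimensional problem
\begin{equation}\label{approx}
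u_t=-r^{1-d}\big(r^{d-1}\mob_\eps(u)\mu_r\big)_r\ \text{ in }J_\eps,\qquad u_r=\mu_r=0\ \text{ on }\partial J_\eps,\qquad u(0)=u_{0,\eps}
\end{equation}
has a maximal smooth positive solution $u_\eps$. Functionals of $u_\eps$ are integrals over $J_\eps$. The mass is conserved, and \eqref{energy} holds as an identity, with $\mob_\eps(u)$ in place of $u^n$.

The next estimate is a weighted form of the entropy inequalities of \cite{BBD,BP96}. The weight $|x|^2$ was used with the standard entropy, for a different purpose, in \cite{CPT}. For admissible $(\alpha,k)$ put
\[
G_\eps(s)=\frac{s^{2+\alpha-n}}{(2+\alpha-n)(1+\alpha-n)}+\frac{\eps\,s^{\alpha-n-2}}{(n+2-\alpha)(n+3-\alpha)} .
\]
Then $\mob_\eps G_\eps''=s^\alpha$ and $G_\eps\ge-C(1+s)$. Moreover, $g=\mob_\eps G_\eps'$ satisfies $|g|+s|g'|\le Cs^{1+\alpha}$, uniformly in $\eps$. For $d\ge2$, choose a smooth weight $w$ on $J_\eps$ with $w_r=0$ on $\partial J_\eps$ such that, uniformly in $\eps$,
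\[
cr^k\le w,\qquad w+r|w_r|+r^2|w_{rr}|\le Cr^k .
\]

\begin{lemma}\label{lem.entropy}
Let $d\ge2$. There are $c_1,C_1>0$, depending only on $d,n,p,\alpha,k$, with
\[
c_1\frac{\mathrm d}{\mathrm dt}\int wG_\eps(u_\eps)\dd\omega+\bH[u_\eps]\le C_1\bP[u_\eps].
\]
The same holds with $\eps=0$ for smooth positive radial solutions of \eqref{eq}--\eqref{bc}.
\end{lemma}
\begin{proof}
Write $u=u_\eps$, $X=u_{rr}$, $Y=u_r^2/u$ and $R=|u_r|/r+u/r^2+u^p$. Two integrations by parts, both without boundary terms, give
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int wG_\eps(u)\dd\omega
&=-\int\mu\,\big[r^{d-1}\big(wu^\alpha u_r+w_rg(u)\big)\big]_r\dd r\\
&\le\int wu^\alpha\big[-X^2-\alpha XY+C(|X|+Y+R)R\big]\dd\omega .
\end{align*}
We also have
\[
0=\int(r^{d-1}wu^{\alpha-1}u_r^3)_r\dd r\le\int wu^\alpha\big[3XY-(1-\alpha)Y^2+CYR\big]\dd\omega .
\]
Add one sixth of this inequality to the previous one. The resulting quadratic form
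\[
-X^2+\big(\tfrac12-\alpha\big)XY-\tfrac{1-\alpha}6Y^2
\]
is negative definite for $-\frac12<\alpha<\frac56$. Finally, $R^2\le\eta Y^2+C_\eta(u^2/r^4+u^{2p})$ for every $\eta>0$. Young's inequality completes the proof. For $\eps=0$, the boundary terms at the origin vanish because $k>2$.
\end{proof}

For $d=1$, the same computation with $w=1$ and $R=u^p$ gives
$\frac{\mathrm d}{\mathrm dt}\int G_\eps(u_\eps)\dd r\le C\int u_\eps^{2p+\alpha}\dd r$.

\subsection{Proof of Proposition \ref{prp.exist}}
Consider a bounded time interval on which $\bB[u_\eps]\le K+1$. The energy identity bounds $\bA[u_\eps]$ and the time integral of the dissipation, in terms of $K$ and $u_0$. On $\{r\ge\rho\}$ the function $u_\eps$ is therefore bounded in $C^{1/2}$ in space, and its flux is bounded in $L^2$ in space and time. As in \cite[Section 2]{BF}, these two bounds imply a bound in $C^{1/8}$ in time. For $d=1$ we can take $\rho=0$. For $d\ge2$, \eqref{A1} and \eqref{P} show that $\{r<\rho\}$ contributes uniformly little to $\bB$ when $\rho$ is small. Hence $t\mapsto\bB[u_\eps(t)]$ has a modulus of continuity that depends only on $K$ and $u_0$.

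For fixed $\eps$, the entropy estimate bounds $\int u_\eps^{-2}\dd r$ on this time interval. Together with the $C^{1/2}$ bound, this keeps $u_\eps$ away from zero. The primitive of $r^{d-1}u_\eps$ then solves a uniformly parabolic equation with H\"older coefficients, so the solution continues by Schauder theory. Consequently there is $\tau_K>0$, independent of $\eps$, such that
\begin{equation}\label{cont}
\bB[u_\eps(t_0)]\le K\quad\Longrightarrow\quad u_\eps\text{ exists and }\bB[u_\eps]\le K+1\text{ on }[t_0,t_0+\tau_K].
\end{equation}

For large $K\in\mathbb N$, let $t_{\eps,K}\in(0,\infty]$ be the first time at which $\bB[u_\eps]=K$. Choose a sequence $\eps\downarrow0$ along which $t_{\eps,K}\to t_K$ for all $K$, and put $T^*=\sup_Kt_K$. By \eqref{cont}, $T^*>0$. Along a subsequence, $u_\eps\to u$ locally uniformly on $[0,T^*)\times(0,1]$, including $r=0$ if $d=1$. By Schauder estimates, the convergence is smooth where $t>0$ and $u>0$. This gives Definition \ref{def}(a).

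By \eqref{A1} and dominated convergence, the mass, $\bB$ and (for $d\ge2$) $\int_0^t\bP$ converge for every $t<T^*$. Lower semicontinuity and Fatou's lemma then give \eqref{energy} and \eqref{entropy}. On $\{u_\eps\le\eta\}$ the $L^2$ norm of the flux is $O(\eta^{n/2})$, so \eqref{weak} passes to the limit as well.

If $t<T^*$ and $\bB[u(t)]<K$, then \eqref{cont} shows that $T^*\ge t+\tau_K$. This proves \eqref{blow} when $T^*<\infty$. The last assertion follows from \eqref{energy} and the Gagliardo--Nirenberg bound $\bB\le C(1+\bA)^{dp/(d+2)}$. \qed

\section{Proof of Theorem \ref{thm1}}\label{s4}

Fix
\[
\gamma_0=\frac1{n+1},\qquad k=2+\frac{\gamma_0}2,\qquad\delta=\frac1{3n+4},\qquad\alpha=\sigma-\frac12,
\]
where $0<\sigma<\min\{\delta,1/d\}$ is such that $(\alpha,k)$ is admissible. In the three lemmas below, $u$ is a profile with $\bD+\bH<\infty$ and $\bE\le-E_*$, and $E_*\ge1$ is sufficiently large. Thus
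\[
\bA\le\bB\qquad\text{and}\qquad\bB\ge E_* .
\]
We write $o(\bB)$ for terms bounded by $C\bB^s$ with a fixed $s<1$. By H\"older's inequality, $\int u^p\dd\omega=o(\bB)$ and $\int u^2\dd\omega\le C\bB^{2/(p+1)}$.

\subsection{Lower bounds on the dissipation}

\begin{lemma}\label{lem.lower}
Let $p\le3$. Then
\[
\bB^{2p/(p+1)}\le C\bD\quad\text{if }n\le2,\qquad\qquad\bB^{1+\delta}\le C(\bD+\bH)\quad\text{if }n>2 .
\]
\end{lemma}
\begin{proof}
Use the level \eqref{level} with $\gamma=\gamma_0$. Outside the inner components, either $u\le1$ or $r\ge\frac14$. Also $\|v_r\|_{L^2(\omega)}\le\sqrt{2\bA}+C$. Summing over the inner components and using \eqref{Phi}, we get
\[
\sum_IV_I\ge dp\,\bB-(d+2)\bA-d\int_{1/4}^1u^{p+1}\dd r-o(\bB).
\]
As in the radial virial argument of Ogawa and Tsutsumi \cite{OT}, the exterior term is controlled by a one-dimensional inequality. By \eqref{A2} it is at most $C\mass(\mass^3+\mass\bA)^{p/3}$, with $C$ independent of $\mass$. This is $o(\bB)$ if $p<3$, and at most $C\mass^2\bB+o(\bB)$ if $p=3$. Since $dp>d+2$, our assumptions yield
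\begin{equation}\label{sumV}
\sum_IV_I\ge c\bB .
\end{equation}

Let $N\ge1$. The inner components with $\sup_Iv<N$ contribute at most a constant $C_N$ to this sum. Let $\mathcal S$ be the family of the other inner components. For $I\in\mathcal S$ with $a>0$, Young's inequality and \eqref{slope} give
\[
a^d\theta_I^2\le a^{d+1-\gamma_0/2}\theta_I^3+a^{d-2+\gamma_0}\le C\ell_0\bH_I+a^{d-2+\gamma_0}.
\]
For those $I$ with $b>2a$, the intervals $(a,2a)$ are disjoint, so the numbers $a^{\gamma_0}$ have a bounded sum. If $b\le2a$, the Cauchy--Schwarz inequality gives $N^2\le a^{2-d}\int_Iv_r^2\dd\omega$. Therefore
\[
\sum_{I\in\mathcal S}a^d\theta_I^2\le C\ell_0\bH+C+CN^{-2}\bB .
\]
By \eqref{A1}, $\int r^{\gamma_0-2}u\dd\omega\le C\bB^{1/2}$. Hence \eqref{f} implies
\[
\int_{\{v>0\}}r|f|\dd\omega\le(\bD W)^{1/2}+o(\bB),\qquad W:=\int_{\{v>0\}}r^2u^{2-n}\dd\omega .
\]
Combine these bounds with \eqref{virial} and \eqref{sumV}. Choosing first $N$ and then $E_*$ large, we obtain
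\begin{equation}\label{key}
\bB\le C\ell_0\bH+C(\bD W)^{1/2}\qquad\text{for all }\ell_0\in(0,1].
\end{equation}

If $n\le2$, then $W\le C\bB^{2/(p+1)}$, and we let $\ell_0\downarrow0$. If $n>2$, then $W\le\ell_0^{-n}$, and we take $\ell_0=\bB^{-\delta}$. Multiplying \eqref{key} by $\bB^\delta$ gives
\[
\bB^{1+\delta}\le C\big(\bH+\bD+\bB^{(n+2)\delta}\big).
\]
The last term can be absorbed, since $(n+2)\delta<1$.
\end{proof}

For $p>3$ one can dilate each component about its own inner edge, and no entropy is needed.

\begin{lemma}\label{lem.large}
If $p>3$, then $\bB^{2p/(p+1)}\le C\bD$.
\end{lemma}
\begin{proof}
Take a constant level $\ell\ge1$ so large that $\vartheta:=1-d\mass/\ell>3/p$. For a component $(a,b)$, put $z=a$ if $b<1$, and $z=1$ if $b=1$. In the second case $a^d\ge\vartheta$ by the mass constraint. By \eqref{S1} and \eqref{S3},
\[
(\Pi-z^dS)_r=r^{d-1}\Big[\Big(\frac{d+2}2+(d-1)\frac{z^d}{r^d}\Big)v_r^2-d\,\Phi\Big]-(r^d-z^d)v\mu_r .
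\]
The coefficient of $v_r^2$ in the bracket is at most $3d/(2\vartheta)$, and $|r^d-z^d|\le r^d/\vartheta$. The function $\Pi-z^dS$ is non-negative at $b$, where we use $u_r(1)=0$ if $b=1$. It is non-positive at $a$, in the sense of Lemma \ref{lem.origin} if $a=0$. Integrating, and summing over all components, we find
\[
d\Big(p-\frac3\vartheta\Big)\bB-o(\bB)\le C\int_{\{u>\ell\}}u|\mu_r|\dd\omega\le C\bD^{1/2}\bB^{1/(p+1)} .\qedhere
\]
\end{proof}

\subsection{Control of the entropy production}

\begin{lemma}\label{lem.prod}
Let $p\le3$ and $n>2$. Then
\[
\bP\le\frac1{2C_1}\bH+C\big(\bD+\bB^{1+\sigma}\big).
\]
\end{lemma}
\begin{proof}
By \eqref{A1}, $\int r^{k-4}u^{2+\alpha}\dd\omega\le C\bB$. By \eqref{A3},
\[
\int_{1/4}^1u^{2p+\alpha}\dd r\le C\mass\big(\mass^{5+\alpha}+\mass^3\bH\big)^{\frac{2p-1+\alpha}{5+\alpha}},
\]
with $C$ independent of $\mass$. This is at most $\bH/(4C_1)+C$ if $p<3$, and also if $p=3$ and $\mass$ is small. It remains to estimate $\int_0^{1/4}r^ku^{2p+\alpha}\dd\omega$.

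Use the level \eqref{level} with $\gamma=0$ and $\ell_0=\bB^{-\delta}$. Let $\rho=2^{-j}\le\frac14$ and $J=(\rho/2,\rho)$. Let $I=(a,b)$ be a component that meets $J$; it is inner. Put $q=2(p+1)/(p-1)$ and
\[
\eta_I=\int_{I\cap(\rho/8,1)}|f|\dd r,\qquad L_I=\eta_I+\theta_I^2\,\mathbf 1_{\{a\ge\rho/8\}},\qquad K=\rho^{-q}+L_I .
\]

\emph{Step 1: $|S|\le CK$ on $I':=I\cap(\rho/4,2\rho)$.}
Since $S(b)\ge0$, equation \eqref{S1} gives $S\ge-\eta_I$ on $I'$. If $a\ge\rho/8$, it also gives $S\le\frac12\theta_I^2+\eta_I$.

Suppose $a<\rho/8$. Then $v>0$ on $[\rho/8,\rho/4]$, and $y=\log v$ satisfies
\[
\frac{S+\Phi}{v^2}=-\Delta y-\frac12y_r^2
\]
there. For a rescaled bump function $\chi$ supported in this interval,
\[
\int\chi^2\,\frac{S+\Phi}{v^2}\dd\omega=\int\Big(2\chi\chi_ry_r-\frac12\chi^2y_r^2\Big)\dd\omega\le2\int\chi_r^2\dd\omega\le\frac C{\rho^2}\int\chi^2\dd\omega .
\]
At some point of the interval we therefore have
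\[
S\le C\rho^{-2}v^2-\tfrac p{p+1}v^{p+1}\le C\rho^{-q}.
\]
Integrating \eqref{S1} from that point gives $S\le CK$ on $I'$.

\emph{Step 2: we have}
\begin{equation}\label{ring}
\int_{I\cap J}v^{p+1}\dd r+\sup_{I\cap J}v^{(p+3)/2}\le C\rho K .
\end{equation}
Since $d\ge2$, Step 1 and \eqref{S1} give $\int_{I'}v_r^2\dd r\le C\rho K$. Choose $0\le\psi\le1$, supported in $(\rho/4,2\rho)$, with $\psi=1$ on $J$ and $\psi_r^2\le C\rho^{-2}\psi$. By \eqref{S2},
\[
\int_I\psi\Phi\dd\omega=\int_I\Big(\frac32\psi v_r^2+\psi_rvv_r-\psi S\Big)\dd\omega .
\]
Here $|\psi_rvv_r|\le v_r^2+\frac12\psi\Phi+C\rho^{-q}$, by \eqref{Phi}. This bounds the integral in \eqref{ring}.

By Cauchy--Schwarz, the oscillation of $v^{(p+3)/2}$ on $I\cap J$ is then at most $C\rho K$. Its infimum is zero, unless $J\subset I$. In that case $\inf_Jv^{p+1}\le CK$, and $K^{(p+3)/(2p+2)}\le\rho K$ because $K\ge\rho^{-q}$. This proves \eqref{ring}.

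\emph{Step 3: summation.}
If $L_I\le\rho^{-q}$, then \eqref{ring} gives $u\le C\rho^{-2/(p-1)}$ on $I\cap J$. Hence $r^ku^{2p+\alpha}\le C(1+u^{p+1})$ there. The same bound holds on $J\cap\{v\le0\}$.

Otherwise $K\le2L_I$. Since $p\le3$, we have $2p+\alpha\le\sigma+\frac{p+3}4+(p+1)$, so
\[
u^{2p+\alpha}\le C+Cv^\sigma v^{(p+3)/4}v^{p+1}\qquad\text{on }I\cap J .
\]
Moreover, $v^\sigma\le C\rho^{-1/2}\bB^\sigma$ by \eqref{A1} and $\sigma d<1$. By \eqref{ring}, the $\mathrm dr$-integral of the last term is at most $C\rho\bB^\sigma L_I^{3/2}$. Altogether,
\begin{equation}\label{dyadic}
\int_Jr^ku^{2p+\alpha}\dd\omega\le C\int_J(1+u^{p+1})\dd\omega+C\bB^\sigma\rho^{k+d}\sum_IL_I^{3/2},
\end{equation}
where the sum runs over the components that meet $J$.

By \eqref{slope}, the components with $a\ge\rho/8$ satisfy $\sum\theta_I^3\le C\rho^{1-d-k}\ell_0\bH$. Next, $u^{2-n}\le\ell_0^{-n}$ on $\{v>0\}$, and $\int_{1/2}^1(u+u^p)\dd r\le C\bB^{2/3}$ by \eqref{A2}. So \eqref{f} gives
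\[
\sum_I\eta_I\le C\rho^{(1-d)/2}\ell_0^{-n/2}\bD^{1/2}+C\bB^{2/3}.
\]
Since $\sum\eta_I^{3/2}\le(\sum\eta_I)^{3/2}$, the last term of \eqref{dyadic} is at most
\[
C\rho\,\big(\bB^{\sigma-\delta}\bH+\bB^{\sigma+3n\delta/4}\bD^{3/4}+\bB^{1+\sigma}\big).
\]
The middle term in the bracket is at most $\bD+\bB^{4\sigma+3n\delta}\le\bD+\bB$. Sum over $\rho=2^{-j}$. As $\sigma<\delta$, the resulting coefficient of $\bH$ is at most $1/(4C_1)$ when $E_*$ is large.
\end{proof}

\subsection{End of the proof}
Suppose that $u$ is a solution on $[0,\infty)$ with $\bE[u_0]\le-E_*$. By \eqref{A1}, $\bP$ is locally bounded in time, so $\bH$ is locally integrable. The three lemmas thus apply at almost every time. Also, \eqref{energy} gives $\int_0^t\bD\le\bB[u(t)]$.

If $n>2$ and $p\le3$, then \eqref{entropy} and Lemma \ref{lem.prod} yield
\[
\int_0^t\bH\le2C_0+C\int_0^t\big(\bD+\bB^{1+\sigma}\big).
\]
Insert this in the time integral of Lemma \ref{lem.lower}. Since $\sigma<\delta$, the term $\bB^{1+\sigma}$ is absorbed when $E_*$ is large. With $\beta=1+\delta$ we arrive at
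\begin{equation}\label{ode}
Z(t):=\int_0^t\bB[u(s)]^\beta\dd s\le C\big(C_0+\bB[u(t)]\big).
\end{equation}
In all other cases, \eqref{ode} follows directly from Lemma \ref{lem.lower} or Lemma \ref{lem.large}, with $\beta=2p/(p+1)$.

Since $Z(t)\ge t$, inequality \eqref{ode} implies $Z'\ge cZ^\beta$ for almost all large $t$. As $\beta>1$, the function $Z$ cannot remain finite. This contradiction proves Theorem \ref{thm1}. \qed

\section{Proof of Theorem \ref{thm2}}\label{s5}

Now $dp=d+2$. The Pohozaev identity detects only $-\bE$, which may be much smaller than $\bB$. Errors of size $o(\bB)$ are therefore no longer acceptable.

\subsection{The dissipation inequality for $d\ge2$}
By \eqref{range}, we can fix $\gamma>2$ with $\gamma(n-2)<d+2$. Choose $\sigma>0$ so small that
\begin{equation}\label{sigma}
(d+\gamma+2)\sigma<\gamma-2,\qquad(d+\sigma)(2-n)<d+2,
\end{equation}
and such that the pair $\alpha=\sigma-\frac12$, $k=4+d(1+\alpha)+\sigma$ is admissible.

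\begin{lemma}\label{lem.scale}
Every profile satisfies $\bP\le\bH/(2C_1)+C$ and $u(r)\le C(1+\bH)r^{-d-\sigma}$.
\end{lemma}
\begin{proof}
For $\rho=2^{-j}\le1$ and $s\in[\frac12,1]$, put $U(s)=\rho^du(\rho s)$. Then $\int U\dd s\le C$. Let $h_\rho=\int_{\{U>0\}}U^{\alpha-2}U_s^4\dd s$. By the choice of $k$, the interval $(\rho/2,\rho)$ contributes at least $c\rho^\sigma h_\rho$ to $\bH$. It contributes at most $C\rho^\sigma\int(U^{2p+\alpha}+U^{2+\alpha})\dd s$ to $\bP$.

By \eqref{A3}, $\sup U^{5+\alpha}\le C(1+h_\rho)$, which gives the pointwise bound. Since $p\le2$, the last integral is at most $C(1+\sup U^{3+\alpha})\le\eta h_\rho+C_\eta$, for any $\eta>0$. Summation over $\rho$ gives the bound on $\bP$.
\end{proof}

By \eqref{entropy}, there is thus $H_0=H_0(d,n,\mass)>0$ such that every solution satisfies
\begin{equation}\label{average}
\int_0^t\bH[u(s)]\dd s\le2C_0+\tfrac12H_0t .
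\end{equation}

\begin{lemma}\label{lem.crit}
Every profile with $\bH\le H_0$ satisfies $-\bE\le C(1+\bD^{1/2})$.
\end{lemma}
\begin{proof}
Use the level \eqref{level} with $\ell_0=1$. Since $u\le Cr^{-d-\sigma}$,
\begin{equation}\label{errors}
\int r^\gamma\big(r^{-2}u+u^p\big)\dd\omega\le C\int_0^1r^{\gamma-3-2\sigma}\dd r\le C .
\end{equation}
We also have $\int_{\{v>0\}}r^2u^{2-n}\dd\omega\le C$. For $n>2$ this follows from $u>r^\gamma$ and the choice of $\gamma$. For $n\le2$ it follows from the upper bound on $u$ and \eqref{sigma}. By \eqref{f},
\begin{equation}\label{fcrit}
\int_{\{v>0\}}r|f|\dd\omega\le C(1+\bD^{1/2}).
\end{equation}

Outside the inner components, $u\le C$. On an inner component, $u_r^2\ge v_r^2+2v_r\ell_r$, and
\[
-\int_Iv_r\ell_r\dd\omega=\int_Iv\Delta\ell\dd\omega\le C\int_Ir^{\gamma-2}u\dd\omega .
\]
There is no boundary term at the origin, because $r^{d-1}v\ell_r\le Cr^{\gamma-2-\sigma}$. With \eqref{Phi} and \eqref{errors}, we obtain
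\[
-(d+2)\bE\le C+\sum_{I\in\mathcal S}V_I,
\]
where $\mathcal S$ is the family of inner components with $V_I>0$. By \eqref{virial} and \eqref{fcrit}, it suffices to bound $\sum_{\mathcal S}a^d\theta_I^2$.

By \eqref{Phi}, $\Phi\le Cr^{-2-\sigma}v^2$. If $b\le2a$, Poincar\'e's inequality therefore gives
\[
\int_I\Phi\dd\omega\le Ca^{-2-\sigma}(b-a)^2\int_Iv_r^2\dd\omega .
\]
Hence every $I\in\mathcal S$ has $b-a\ge ca^{1+\sigma}$. So at most $C\rho^{-\sigma}$ of them have $a\in(\rho/2,\rho]$. On the other hand, $k=4+\frac d2+(d+1)\sigma$, and \eqref{slope} becomes
\[
a^d\theta_I^2\le Ca^{\gamma-2-\frac23(d+1+\gamma)\sigma}.
\]
By \eqref{sigma}, the sum over dyadic $\rho$ converges.
\end{proof}

\subsection{The dissipation inequality for $d=1$}
In one dimension, concentration can occur at any point. We therefore adapt the level to each peak.

\begin{lemma}\label{lem.1d}
Let $d=1$, $p=3$ and $0<n\le17/4$. Every profile satisfies
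\[
-\bE\le C(1+\bD)^{3/(n+7)}.
\]
\end{lemma}
\begin{proof}
Assume $\bD<\infty$. Extend $u$ to an even function of period $2$. On $\{u>0\}$ the extension is $C^2$ and $\mu$ is locally Lipschitz. Put $\lambda_0=\Lambda(1+\bD)^{1/(n+7)}$, where $\Lambda=\Lambda(n,\mass)$ will be large.

\emph{Step 1: one peak.} Suppose $u(x_0)=\lambda\ge4\lambda_0$. Let $I$ be the connected component of $\{u>\lambda_0^3/\lambda^2\}$ that contains $x_0$, and suppose $u\le\lambda$ on $I$. We claim that $|I|<2$ and
\begin{equation}\label{peak}
\int_I\Big(\frac{u^4}4-\frac{u_x^2}2\Big)\dd x\le C\lambda_0^3\int_Iu\dd x .
\end{equation}
Rescale by $U(s)=\lambda^{-1}u(x_0+s/\lambda)$. The level becomes $h=(\lambda_0/\lambda)^3\le\frac1{64}$. Put $\nu=U''+U^3$ and $\nu_0=\nu(0)\le1$. Over one period, $U$ has mass $2\mass$, and
\begin{equation}\label{smallD}
\int_{\{U>0\}} U^n(\nu')^2\dd s\le2\Lambda^{-n-7}h^{(n+7)/3}.
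\end{equation}
The stress $\Sigma=\frac12(U')^2+\frac14U^4-\nu U$ satisfies $\Sigma'=-U\nu'$.

Let $J=(0,s_+)$ be the largest interval with $s_+\le\lambda$ on which $U>h$ and $\int_J|\nu'|\le\frac1{200}$. On $J$,
\begin{equation}\label{orbit}
\Big|\frac12(U')^2-\frac{1-U^4}4+\nu_0(1-U)\Big|\le\frac1{100}.
\end{equation}
If $\nu_0\le\frac18$, then $|U'|\ge\frac13$ wherever $U\le\frac14$. So $J\cap\{U<\frac14\}$ is at most one interval, on which $U'\le-\frac13$. If $\nu_0>\frac18$, then $|U'|\le1$ on $J$, and $U''\ge\frac1{10}$ wherever $U\le\frac14$. In this case each interval of $J\cap\{U<\frac14\}$ on which $U$ drops below $\frac18$ carries mass at least $\frac1{64}$.

In both cases $J\cap\{U<\frac18\}$ is covered by at most $C$ intervals, on each of which
\[
\tfrac14\ge U(s)\ge h+c(s-s_*)^2\qquad\text{for some }s_* .
\]
The rest of $J$ has measure at most $16\mass$. Put $n'=\frac{n+7}3+\frac12$. Then $n'>\frac52$, and $n'\ge n$ precisely because $n\le\frac{17}4$. As $U\le1$, it follows that
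\[
|J|\le C,\qquad\int_JU^{-n}\le Ch^{1/2-n'},\qquad\int_JU^{2-n}\le Ch^{5/2-n'},
\]
with $C$ independent of $\Lambda$. By \eqref{smallD} and Cauchy--Schwarz,
\[
\int_J|\nu'|\le C\Lambda^{-(n+7)/2},\qquad\int_JU|\nu'|\le C\Lambda^{-(n+7)/2}h .
\]
Fix $\Lambda$ so large that $|J|<\lambda$, the first integral is less than $\frac1{200}$, and the second is at most $h$. Maximality of $J$ forces $U(s_+)=h$. The same argument applies to the left. So the rescaled component is an interval $(s_-,s_+)$ of length at most $C$, shorter than a period. On it,
\[
-\Sigma\le-\Sigma(s_+)+2h\le4h .
\]

Let $e=\int_{s_-}^{s_+}\big(\frac14U^4-\frac12(U')^2\big)$. An integration by parts gives
\[
3e=-\int_{s_-}^{s_+}\Sigma+h\big(|U'(s_-)|+|U'(s_+)|\big).
\]
If $e\le0$, then \eqref{peak} is trivial. If $e>0$, then $\int(U')^2\le\mass$. For $\nu_0<0$, \eqref{orbit} gives $|U'|\ge|\nu_0|^{1/2}$ where $\frac14\le U\le\frac12$, so $\int(U')^2\ge\frac14|\nu_0|^{1/2}$. Hence $|\nu_0|\le C$ in any case, and $|U'|\le C$ by \eqref{orbit}. Consequently $e\le Ch$ and $\int_{s_-}^{s_+}U\ge c$. Scaling back gives \eqref{peak}.

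\emph{Step 2: covering.} On the circle $\R/2\mathbb Z$, apply Step 1 at a maximum point of $u$ and remove the resulting interval. Repeat with a maximum point on the remaining compact set, as long as this maximum is at least $4\lambda_0$.

The heights $\lambda$ do not increase, so the levels $\lambda_0^3/\lambda^2$ do not decrease. A new interval thus contains no endpoint of an earlier one. It is therefore disjoint from the earlier ones, and $u\le\lambda$ on it, as Step 1 requires. The process ends by uniform continuity, since $u$ oscillates by at least $3\lambda_0$ on each interval. On the final remainder, $u^4/4\le16\lambda_0^3u$. Adding the inequalities \eqref{peak} gives $-\bE\le C\lambda_0^3$.
\end{proof}

\subsection{End of the proof}
\emph{Part (b).} Suppose that $u$ is a solution on $[0,\infty)$. Let $\mathcal G=\{t>0:\bH[u(t)]\le H_0\}$ if $d\ge2$, and $\mathcal G=(0,\infty)$ if $d=1$. By \eqref{average}, $\mathcal G$ has infinite measure. By Lemmas \ref{lem.crit} and \ref{lem.1d}, there is $C_2=C_2(d,n,\mass)$ with $-\bE\le C_2(1+\bD^{1/2})$ at the times in $\mathcal G$.

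Put $E_*=2C_2$ and $y(t)=-\bE[u_0]+\int_0^t\bD$. If $\bE[u_0]\le-E_*$, then \eqref{energy} gives $2C_2\le y(t)\le-\bE[u(t)]$. Hence $y'\ge y^2/(2C_2)^2$ almost everywhere on $\mathcal G$. Since $y'\ge0$ elsewhere,
\[
\frac{|\mathcal G|}{(2C_2)^2}\le\int_0^\infty\frac{y'}{y^2}\dd t\le\frac1{y(0)} ,
\]
a contradiction.

\emph{Parts (a) and (c).} Let $d\ge2$, $\rho\in(0,1]$ and $\mass_\rho=\int_0^\rho u\dd\omega$. Choose $r_1\in[\rho/2,\rho]$ with $u(r_1)\le C_\rho$. Apply \eqref{GN} to $(u-u(r_1))_+$ on $(0,r_1)$, extended by zero, and apply \eqref{A2} on $[\rho/2,1]$. Since $p\le2$, we get, for every $\eta>0$,
\[
\bB\le(1+\eta)\Big(\frac{\mass_\rho}{\mass_c}\Big)^{2/d}\bA+C_{\eta,\rho}(1+\bA)^{2/3}.
\]
For $d=1$ the same inequality holds with $\rho=1$: take for $r_1$ a minimum point of $u$, and apply \eqref{GN} on both sides of it, reflecting the right side. Along a solution we have $\bA\le\bB+\bE[u_0]$. So $\bA$ is bounded if $\mass<\mass_c$, and $\bA\to\infty$ forces $\liminf\mass_\rho\ge\mass_c$. \qed

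\appendix
\section{Elementary inequalities}

\begin{lemma}
Let $d\ge2$, and let $u\ge0$ be radial, of class $H^1$ and of mass $\mass$ on $(\eps,1)$, where $0\le\eps\le\frac14$. Then
\begin{equation}\label{A1}
u(r)^2\le C(d)\,r^{2-d}\log(2/r)\,\big(\mass^2+\bA[u]\big).
\end{equation}
Let $J$ be a bounded interval, $0\le U\in H^1(J)$, $M=\int_JU$ and $-\frac12<\alpha<0$. Then, with $C$ depending only on $|J|$,
\begin{align}
\sup U^3&\le C\Big(M^3+M\int_J(U')^2\Big),\label{A2}\\
\sup U^{5+\alpha}&\le C\Big(M^{5+\alpha}+M^3\int_{\{U>0\}}U^{\alpha-2}(U')^4\Big).\label{A3}
\end{align}
\end{lemma}
\begin{proof}
For \eqref{A1}, integrate $u_r$ from a point of $[\frac12,1]$ where $u\le2^d\mass$, and use Cauchy--Schwarz. For the other two, start from a point where $U\le M/|J|$. Integrate the derivative of $U^{3/2}$, respectively $U^{(5+\alpha)/4}$, and use H\"older's inequality.
\end{proof}

Under \eqref{P} and for $k>2$, inequality \eqref{A1} provides integrable majorants for the integrands of $\bB$ and $\bP$, uniformly on bounded sets of radial functions in $H^1$.

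\begin{thebibliography}{99}

\bibitem{BBD} E. Beretta, M. Bertsch, R. Dal Passo, \emph{Nonnegative solutions of a fourth-order nonlinear degenerate parabolic equation}, Arch. Rational Mech. Anal. 129 (1995), 175--200.

\bibitem{BF} F. Bernis, A. Friedman, \emph{Higher order nonlinear degenerate parabolic equations}, J. Differential Equations 83 (1990), 179--206.

\bibitem{BP96} A. L. Bertozzi, M. C. Pugh, \emph{The lubrication approximation for thin viscous films: regularity and long-time behavior of weak solutions}, Comm. Pure Appl. Math. 49 (1996), 85--123.

\bibitem{BP98} A. L. Bertozzi, M. C. Pugh, \emph{Long-wave instabilities and saturation in thin film equations}, Comm. Pure Appl. Math. 51 (1998), 625--661.

\bibitem{BP00} A. L. Bertozzi, M. C. Pugh, \emph{Finite-time blow-up of solutions of some long-wave unstable thin film equations}, Indiana Univ. Math. J. 49 (2000), 1323--1366.

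\bibitem{Bian} S. Bian, \emph{Steady states and dynamics of a higher dimensional thin film equation}, arXiv:2602.18827.

\bibitem{CPT} M. Chugunova, M. C. Pugh, R. M. Taranets, \emph{Research announcement: finite-time blow up and long-wave unstable thin film equations}, arXiv:1008.0385.

\bibitem{Ei} S. D. Eidel'man, \emph{Parabolic Systems}, North-Holland, 1969.

\bibitem{EGK} J. D. Evans, V. A. Galaktionov, J. R. King, \emph{Blow-up similarity solutions of the fourth-order unstable thin film equation}, European J. Appl. Math. 18 (2007), 195--231.

\bibitem{LMS} S. Lisini, D. Matthes, G. Savar\'e, \emph{Cahn--Hilliard and thin film equations with nonlinear mobility as gradient flows in weighted-Wasserstein metrics}, J. Differential Equations 253 (2012), 814--850.

\bibitem{OT} T. Ogawa, Y. Tsutsumi, \emph{Blow-up of $H^1$ solution for the nonlinear Schr\"odinger equation}, J. Differential Equations 92 (1991), 317--330.

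\bibitem{Po} S. I. Pohozaev, \emph{Eigenfunctions of the equation $\Delta u+\lambda f(u)=0$}, Soviet Math. Dokl. 6 (1965), 1408--1411.

\bibitem{SP} D. Slep\v cev, M. C. Pugh, \emph{Selfsimilar blowup of unstable thin-film equations}, Indiana Univ. Math. J. 54 (2005), 1697--1738.

\bibitem{TK} R. M. Taranets, J. R. King, \emph{On an unstable thin-film equation in multi-dimensional domains}, NoDEA Nonlinear Differential Equations Appl. 21 (2014), 105--128.

\bibitem{WBB} T. P. Witelski, A. J. Bernoff, A. L. Bertozzi, \emph{Blowup and dissipation in a critical-case unstable thin film equation}, European J. Appl. Math. 15 (2004), 223--256.

\bibitem{EPJ} \emph{The blow up of the thin film equations}, Eur. Phys. J. Plus (2024), doi:10.1140/epjp/s13360-024-05532-1.

\end{thebibliography}

\end{document}
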